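\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\bR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cY{\mathcal{Y}}
\newcommand\sA{\mathsf{A}}
\newcommand\sD{\mathsf{D}}
\newcommand\pe[1]{\langle \mathbf{e},#1\rangle}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of asymptotic traveling waves]{Stability of asymptotic traveling waves in time-fractional systems and convergence to the FitzHugh--Nagumo pulse}
\author{Claude}
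\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fronts and pulses in neural field and reaction--diffusion systems with a Caputo derivative of order $\alpha$, without assuming a comparison principle.
We prove that a spectrally stable asymptotic traveling wave of nonzero speed attracts every solution of the Cauchy problem that follows it closely for long enough.
We obtain the exact convergence rate $t^{-\alpha}$ and the correction of that order to the speed.
Stable waves persist when $\alpha$ varies, so that each stable classical wave yields an attracting wave for orders on both sides of one.
We then turn to the time-fractional FitzHugh--Nagumo system with slow recovery.
For every $\alpha\in(0,1)$, we construct the fast pulse, prove that it is stable, and show that it attracts an open set of initial data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

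A Caputo time derivative is a common way to give a propagation model a power-law memory.
It has been used for reactions in subdiffusive media \cite{NVN} and for neural fields of the type introduced by Amari \cite{Amari,GR22,GR23}.

In neuroscience, the basic propagating signal is a pulse, in which excitation is followed by recovery.
Its standard model is the FitzHugh--Nagumo system, whose time-fractional version is
\begin{equation}\label{eq:FHN}
\partial_t^\alpha u=u_{xx}+f(u)-w,\qquad \partial_t^\alpha w=\eps(u-\gamma w), \tag{FHN}
\end{equation}
with $f(u)=u(1-u)(u-a)$. Here
\[
\partial_t^\alpha u(t,x):=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{\partial_su(s,x)}{(t-s)^\alpha}\,ds\qquad(0<\alpha<1),
\]
$\partial_t^1:=\partial_t$, and $\partial_t^\alpha:=\partial_t^{\alpha-1}\partial_t$ for $1<\alpha<2$.
System \eqref{eq:FHN}, reaction--diffusion systems, and neural fields with inhibition or linear adaptation all have the form
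\begin{equation}\label{eq:main}
\partial_t^\alpha u=\sD u_{xx}-\sA u+K*\bigl(F(u)+I\bigr)\qquad(t>0,\ x\in\bR), \tag{TfS}
\end{equation}
where $u\in\bR^n$ and $I$ is an optional stimulus of finite duration.

For $\alpha=1$, the theory of traveling waves rests on the principle that spectral stability implies nonlinear stability \cite{Evans,Sattinger,Henry}.
Its best-known application is the fast FitzHugh--Nagumo pulse, constructed by Hastings \cite{Hastings} and Carpenter \cite{Carpenter} and shown to be stable by Jones \cite{Jones} and Yanagida \cite{Yanagida}.

For $\alpha\neq1$, the memory starts at $t=0$, and the ansatz $u=\phi(x-ct)$ no longer gives solutions.
Moving the starting time formally to $-\infty$ leads to
\begin{equation}\label{eq:atw}
D_c^\alpha\phi=\sD\phi''-\sA\phi+K*F(\phi), \tag{ATW}
\end{equation}
where $D_c^\alpha$ has the Fourier symbol $(-ic\kappa)^\alpha$.
Solutions of \eqref{eq:atw} are called asymptotic traveling waves.
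Since they do not solve \eqref{eq:main} (see \cite{FDPDE}), their relevance to the Cauchy problem requires proof.

Such waves have been constructed for the Fisher--KPP equation \cite{IshiiKPP}, bistable equations \cite{NVN,KI} and the Amari model \cite{GR23}.
Ishii \cite{Ishii} proved that actual solutions converge to them in the scalar Amari model with a Heaviside firing rate, a nonnegative kernel and monotone data.
His proof uses the monotonicity of an equation for the threshold location.
Smooth firing rates and convergence rates are listed there as open problems, and convergence for the bistable equation is conjectured in \cite{KI}.
For systems with recovery, the earlier work known to us consists of approximate pulses \cite{GR22}, fronts for a piecewise linear nonlinearity \cite{NV}, and simulations \cite{DG}.

The purpose of this paper is to obtain both parts of the classical theory in the time-fractional setting.
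We prove the principle of linearized stability for \eqref{eq:main}, with the exact rate of convergence.
We then prove, for every $\alpha\in(0,1)$ and all small $\eps$, that \eqref{eq:FHN} has a stable pulse which attracts an open set of initial data.
The latter result involves no spectral hypothesis and no stimulus.

Two features of the memory shape the proofs.
First, the linearized problem has the symbol $(\lambda-ic\kappa)^\alpha$, whose branch points fill the imaginary $\lambda$-axis, so there is no spectral gap.
We use instead a Liouville theorem for solutions defined on the whole past.
Second, a change of speed displaces the wave at time lag $r$ by an amount proportional to $r$, while for $\alpha<1$ the memory kernel has no first moment.
An integration by parts in $r$, available because $c\neq0$, removes this divergence.

Several tools are borrowed.
Estimates by translation limits belong to the method of limit operators \cite{RRS} and are close in spirit to the rigidity argument of \cite{Ishii}.
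We locate the wave by a relaxation equation, as in \cite{KS}.
The pulse is glued from a front, a back and slow pieces without a phase space, as Faye and Scheel \cite{FS} did for spatially nonlocal coupling.
The choice of initial data that make an interface move linearly follows \cite[Proposition~5.2]{Ishii}.

Section~\ref{sec:main} contains the statements.
Sections~\ref{sec:linear} and \ref{sec:conv} develop the general theory.
Section~\ref{sec:sub} treats the fast and slow subsystems of \eqref{eq:FHN}, Section~\ref{sec:pulse} the existence and stability of the pulse, and Section~\ref{sec:cauchy} the Cauchy problem.
Open questions are collected in Section~\ref{sec:dis}.

\section{Main results}\label{sec:main}

Let $\sD$ be a nonnegative diagonal matrix, $\sA$ a real matrix, $K$ a finite matrix-valued measure, and $F\in C^2(\bR^n;\bR^n)$.
We write $\|\cdot\|$ for the supremum norm, and $BC$, $BUC$ for the bounded continuous and bounded uniformly continuous functions.
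Put $\cA:=\sD\partial_x^2-\sA$ on $BUC(\bR)$ and $Q(\mu):=(\mu-\cA)^{-1}$.
We assume that, for some $\vartheta\in(\pi/2,\pi)$,
\begin{equation}\label{K}
\begin{cases}
\text{for $\mu=0$ and for $|\arg\mu|\le\vartheta$, $Q(\mu)$ is convolution with a measure}\\
\text{of total variation at most $C/(1+|\mu|)$, and $Q(0)K\in L^1(\bR)$,}
\end{cases}\tag{K}
\end{equation}
and that $0<\alpha<2\vartheta/\pi$. There are three main examples.
\begin{itemize}
\item Neural fields: $\sD=0$, $K\in L^1$ has arbitrary signs, and the eigenvalues of $\sA$ have positive real parts. If they are real, every $\alpha\in(0,2)$ is allowed.
\item Reaction--diffusion systems: $\sD>0$, $\sA=1$, and $K$ is the Dirac mass. Every $\alpha\in(0,2)$ is allowed.
\item System \eqref{eq:FHN} with $\alpha\in(0,1]$; see Appendix~\ref{app}.
\end{itemize}

Let $S(t)$ and $G(t)=G(t,\cdot)$ have the Laplace transforms $\lambda^{\alpha-1}Q(\lambda^\alpha)$ and $Q(\lambda^\alpha)K$.
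Let $u_0\in BUC(\bR)$, and let $I$ be bounded, measurable and zero for large $t$.
A solution of \eqref{eq:main} with $u(0)=u_0$, and $u_t(0)=0$ if $\alpha>1$, means a mild solution:
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tG(t-s)*\bigl(F(u(s))+I(s)\bigr)\,ds .
\end{equation}

By reflection, it suffices to consider positive speeds. For $c>0$, set
\[
H_c(z):=\int_0^\infty G(r,z+cr)\,dr .
\]
Its Fourier transform is $((-ic\kappa)^\alpha+\kappa^2\sD+\sA)^{-1}\widehat K(\kappa)$, so the following is the integrated form of \eqref{eq:atw}.

\begin{definition}
An \textbf{asymptotic traveling wave} is a pair $(c,\phi)$, where $c>0$ and $\phi$ is a nonconstant continuous function with finite limits $u_\pm=\phi(\pm\infty)$, such that $\phi=H_c*F(\phi)$.
A solution $u$ \textbf{converges} to it if it is global and, for some $\xi\in C^1$,
\[
\|u(t)-\phi(\cdot-\xi(t))\|+|\xi'(t)-c|\to0\qquad(t\to+\infty).
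\]
\end{definition}

Given a wave, we put $\Phi:=F(\phi)$, $B:=F'(\phi)$, $B_\pm:=F'(u_\pm)$, $m:=\partial_cH_c*\Phi$, and
\[
\cT_\lambda\psi(z):=\int_0^\infty e^{-\lambda r}\bigl(G(r)*(B\psi)\bigr)(z+cr)\,dr .
\]
Thus $\psi=\cT_\lambda\psi$ is the integrated form of $(\lambda-c\partial_z)^\alpha\psi=\cA\psi+K*(B\psi)$.

\begin{definition}
The wave is \textbf{spectrally stable} if the following hold.
\begin{itemize}
\item[(S1)] $\det\bigl(\lambda^\alpha+\kappa^2\sD+\sA-\widehat K(\kappa)B_\pm\bigr)\ne0$ for $\operatorname{Re}\lambda\ge0$ and $\kappa\in\bR$.
\item[(S2)] If $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$ and $\psi=\cT_\lambda\psi$ is bounded, then $\psi=0$.
\item[(S3)] If $p\in\mathbb C$ and $\psi=\cT_0\psi+pm$ is bounded, then $p=0$ and $\psi\in\mathbb C\phi'$.
\end{itemize}
\end{definition}

For $\alpha=1$ these are the usual conditions: the end states are stable, and the only eigenvalue in the closed right half-plane is an algebraically simple zero.
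For a spectrally stable wave and $b\in\bR^n$, we shall see that $\psi=\cT_0\psi+pm+b$ has a bounded solution for exactly one number $p=:\Lambda(b)$.
The linear functional $\Lambda$ is the response of the speed to a constant input.

Our first result is the principle of linearized stability.

\begin{theorem}\label{thm:stab}
Assume \eqref{K}, and let $(c,\phi)$ be spectrally stable.
For each $M>0$ there are $\delta,T>0$ with the following property.
Let $u$ be a solution on $[0,t_0]$, where $t_0\ge T$, with $|u|,|I|\le M$ and $I=0$ for $t>t_0$. Suppose that, for some $x_0$,
\begin{equation}\label{window}
|u(t,x)-\phi(x-ct-x_0)|+|I(t,x)|\le\delta\qquad(t_0-T\le t\le t_0,\ x\in\bR).
\end{equation}
Then $u$ is global, and there is $\xi\in C^1$ such that the following hold as $t\to+\infty$.
\begin{itemize}
\item[(i)] $\|u(t)-\phi(\cdot-\xi(t))\|+|\xi'(t)-c|=O(t^{-\alpha})$.
\item[(ii)] If $u_0(+\infty)$ exists, then
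\[
t^\alpha(\xi'(t)-c)\to\frac{\Lambda\bigl(\sA^{-1}(u_0(+\infty)-u_+)\bigr)}{\Gamma(1-\alpha)} .
\]
\item[(iii)] If $\alpha\ne1$ and $u_0\not\equiv u_+$, then $\liminf t^\alpha\inf_{y\in\bR}\|u(t)-\phi(\cdot-y)\|>0$.
\end{itemize}
\end{theorem}

Every solution that converges to the wave satisfies \eqref{window} for large $t_0$, so (i)--(iii) describe all such solutions.
If $\alpha>1$, then $\xi(t)-ct$ has a limit.
If $\alpha<1$ and the limit in (ii) is nonzero, it grows like $t^{1-\alpha}$.

The second result shows that stable waves are reached by actual solutions, and that this property is robust.

\begin{theorem}\label{thm:real}
Assume \eqref{K}, and let $(c,\phi)$ be spectrally stable for the order $\alpha$.
\begin{itemize}
\item[(i)] For every $u_0$, there is a stimulus of finite duration for which the solution converges to $(c,\phi)$.
\item[(ii)] The wave belongs to a continuous family of spectrally stable waves $(c_{\alpha'},\phi_{\alpha'})$, defined for all orders $\alpha'$ near $\alpha$.
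If the solution with data $(\alpha,u_0,I)$ converges to $(c,\phi)$, then the solution with data $(\alpha',\tilde u_0,I)$ converges to $(c_{\alpha'},\phi_{\alpha'})$ whenever $|\alpha'-\alpha|+\|\tilde u_0-u_0\|$ is small.
\end{itemize}
\end{theorem}

For $\alpha=1$, part (ii) applies with $u_0=\phi$ and $I=0$.
Hence every spectrally stable classical wave of nonzero speed yields, for all orders near $1$ on either side, a wave that attracts a neighborhood of $\phi$ without any stimulus.
This covers the moving fronts of the sigmoidal Amari model found in \cite{EM} when $K>0$, since the proof of Lemma~\ref{lem:front} applies to them.

We now consider \eqref{eq:FHN} under the condition
\begin{equation}\label{P}
0<\alpha<1,\quad 0<a<\tfrac12,\quad 0<\gamma<u_*/w_*,\quad\text{where } u_*:=\tfrac23(1+a),\ w_*:=f(u_*).\tag{P}
\end{equation}
By \cite[Theorem~2.2]{KI}, after a reflection, there are $c_0>0$ and a function $q$, bounded together with its continuous derivatives $q'$ and $q''$, such that
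\begin{equation}\label{front}
D_{c_0}^\alpha q=q''+f(q),\qquad q'<0,\qquad q(-\infty)=1,\quad q(+\infty)=0 .
\end{equation}
Let $U_+(w)$ be the largest root of $f(u)=w$, and let $L$ be the time at which the solution of $\partial_s^\alpha W=U_+(W)-\gamma W$, $W(0)=0$, reaches $w_*$.

\begin{theorem}\label{thm:pulse}
Under Condition \eqref{P}, the following hold for all sufficiently small $\eps>0$.
\begin{itemize}
\item[(i)] System \eqref{eq:FHN} has a spectrally stable asymptotic traveling wave $(c_\eps,(\phi_\eps,\omega_\eps))$ that vanishes at $\pm\infty$.
As $\eps\to0$, we have $c_\eps\to c_0$, and
\[
\phi_\eps\to q,\qquad \phi_\eps(\cdot-d_\eps)\to u_*-q
\]
locally uniformly, where the width $d_\eps$ satisfies $\eps^{1/\alpha}d_\eps\to c_0L$.
\item[(ii)] There is an open set of initial data in $BUC(\bR;\bR^2)$, containing some compactly supported data, whose solutions converge to this pulse.
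For each of them, there is $C>0$ such that, for large $t$,
\[
C^{-1}t^{-\alpha}\le\inf_{y\in\bR}\bigl\|(u,w)(t)-(\phi_\eps,\omega_\eps)(\cdot-y)\bigr\|\le Ct^{-\alpha}.
\]
\end{itemize}
\end{theorem}

Theorems~\ref{thm:stab} and \ref{thm:real} are proved in Section~\ref{sec:conv}.
The two parts of Theorem~\ref{thm:pulse} are proved in Sections~\ref{sec:pulse} and \ref{sec:cauchy}.

\section{A priori estimates near an asymptotic traveling wave}\label{sec:linear}

We fix a wave $(c,\phi)$.
Our goal is to bound the distance of a function from the wave by its residual in the equation with infinite memory.

\subsection{Integral representation in a moving frame}

The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
The following hold, with constants locally uniform in $\alpha$.
\begin{itemize}
\item[(i)] $\|t^i\partial_t^iG(t)\|_{L^1}\le C\min\{t^{\alpha-1},t^{-1-\alpha}\}$ for $i=0,1,2$, and $t^{1+\alpha}G(t)$ converges in $L^1$ as $t\to\infty$.
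\item[(ii)] In total variation, $S(t)$ is bounded by $C(1+t)^{-\alpha}$, and $t^\alpha S(t)\to Q(0)/\Gamma(1-\alpha)$.
\item[(iii)] $\partial_t^iG(t)\in L^1$ is continuous in $(\alpha,t)$ for $t>0$, and $S(t)u_0\in BUC$ is continuous in $(\alpha,t,u_0)$ for $t\ge0$.
\end{itemize}
\end{lemma}

By contraction and the singular Gr\"onwall inequality \cite[Lemma~7.1.1]{Henry}, \eqref{mild} has a unique local solution, continuous in $t$ with values in $BUC$.
It exists as long as it stays bounded, and it depends continuously on $(\alpha,u_0)$ on compact time intervals.
Also, $H_c=c^{-1}\int_0^\infty G(r/c,\cdot+r)\,dr$ is a $C^2$ function of $c$ with values in $L^1$, and
\begin{equation}\label{m}
m(z)=-\frac1c\int_0^\infty\partial_r[rG(r)]*\Phi(z+cr)\,dr .
\end{equation}

For $T\in\bR$, put $\Omega_T:=(-\infty,T]\times\bR$ and $(G\star v)(t):=\int_0^\infty G(r)*v(t-r)\,dr$.
Then $u=\phi(x-ct)$ solves $u=G\star F(u)$.
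We often use that convolution with an integrable kernel maps bounded sets to uniformly equicontinuous sets and commutes with bounded pointwise limits.

\begin{lemma}\label{lem:reg}
The derivative $\phi'$ exists, belongs to $C_0(\bR)$, and satisfies $\phi'=\cT_0\phi'$.
\end{lemma}
\begin{proof}
Write $H_c=H^1+H^2$, with $H^1\in C_c^\infty$ and $H^2$ small in $L^1$.
Since $F$ is locally Lipschitz, the profile equation gives
$\|\phi(\cdot+y)-\phi\|\le C|y|+\frac12\|\phi(\cdot+y)-\phi\|$.
So $\phi$ is Lipschitz, and $\phi'=H_c*(B\phi')$ is uniformly continuous.
It vanishes at $\pm\infty$ because $\phi$ has limits there.
\end{proof}

Fix $\mathbf e\in C_c^\infty(\bR;\bR^n)$ with $\pe{\phi'}>0$, where $\pe{v}:=\int\mathbf e\cdot v\,dz$.
For $v\in BC(\Omega_T)$, define
\[
p(t):=-\pe{v(t)},\qquad P=P(t,r):=\int_{t-r}^tp(s)\,ds .
\]
We call $(u,\xi)\in BC(\Omega_T)\times C^1$ a \emph{tracked pair} if
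\begin{equation}\label{track}
\xi'(t)=c+p(t),\qquad\text{where } v(t,z):=u(t,z+\xi(t))-\phi(z).
\end{equation}
For given $u$, this is an ordinary differential equation for $\xi$ with a Lipschitz right-hand side.
The \emph{residual} of the pair is $h(t,z):=(u-G\star F(u))(t,z+\xi(t))$.
The linearized operator is
\begin{equation}\label{L}
\cL v:=\int_0^\infty G(r)*\bigl(Bv(t-r)\bigr)(z+cr)\,dr-\frac1c\int_0^\infty\partial_r[PG(r)]*\Phi(z+cr)\,dr .
\end{equation}
Let $\cL_\pm$ denote the first integral with $B_\pm$ in place of $B$.

We use the norms $\|v\|_\beta:=\sup_{\Omega_T}(1+t_+)^\beta|v|$ for $\beta\in\{0,\alpha\}$.
Whenever $\beta=\alpha$, the functions are assumed to vanish for $t\le0$.

\begin{lemma}\label{lem:frame}
The following hold uniformly in $T$.
\begin{itemize}
\item[(i)] A tracked pair satisfies $v=\cL v+\cN(v)+h$, where $\|\cN(v)\|_\beta=o(\|v\|_\beta)$ as $\|v\|_0\to0$.
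If $\|v\|_\alpha$ stays bounded as $T\to\infty$, then $\|\cN(v)(t)\|=o(t^{-\alpha})$.
\item[(ii)] $\cL$ maps the unit ball of $BC(\Omega_T)$ to a bounded, uniformly equicontinuous set.
\item[(iii)] Let $\|v_k\|_\beta\le C$ on $\Omega_{t_k}$, with $t_k\to\infty$ if $\beta=\alpha$. Let $z_k\equiv0$ or $z_k\to\pm\infty$.
Suppose that $t_k^\beta(v_k-\cL v_k)(t_k+\cdot,z_k+\cdot)\to h_\infty$ locally uniformly on $\Omega_0$.
Then a subsequence of $t_k^\beta v_k(t_k+\cdot,z_k+\cdot)$ converges locally uniformly to a bounded solution of $V=\cL V+h_\infty$ or $V=\cL_\pm V+h_\infty$, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
For any Lipschitz function $P$ of $r$ and any continuous $\Phi$,
\begin{equation}\label{ibp}
c\bigl[\Phi(z+cr+P)-\Phi(z+cr)\bigr]=\partial_r\int_{cr}^{cr+P}\Phi(z+s)\,ds-P_r\,\Phi(z+cr+P).
\end{equation}
Note that $\xi(t)-\xi(t-r)=cr+P$.
We subtract the profile equation from the definition of $h$, insert \eqref{ibp}, and integrate by parts. This gives
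\begin{equation}\label{nonlin}
\begin{aligned}
v-h={}&\int_0^\infty G(r)*\bigl[F(\phi+v(t-r))-\Phi\bigr](z+cr+P)\,dr\\
&-\frac1c\int_0^\infty\!\!\int_0^1P\,G'(r)*\Phi(z+cr+\theta P)\,d\theta\,dr\\
&-\frac1c\int_0^\infty P_r\,G(r)*\Phi(z+cr+P)\,dr .
\end{aligned}
\end{equation}
Since $|P|\le r\|p\|$ and $P_r=p(t-r)$, the boundary terms vanish and the integrals converge absolutely.

We claim that the part $r>R$ of each integral in \eqref{L} and \eqref{nonlin} has norm at most $\epsilon_R\|v\|_\beta$, where $\epsilon_R\to0$ as $R\to\infty$. In \eqref{nonlin} we keep $\|v\|_0$ bounded.
For $\beta=0$ this follows from Lemma~\ref{lem:kernel}.
For $\beta=\alpha$, put $\rho(t):=(1+t)^{-\alpha}1_{\{t>0\}}$. We must bound
\[
(1+t)^\alpha\int_R^\infty\Bigl(r^{-1-\alpha}\rho(t-r)+r^{-2-\alpha}\int_{t-r}^t\rho\Bigr)dr .
\]
The range $r\le t/2$ contributes at most $CR^{-\alpha}$.
The range $r\ge R':=\max\{R,t/2\}$ contributes at most $(C/R')\int_0^{2R'}\rho$, which also tends to zero. This proves the claim.

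For $r\le R$, the weight changes by a bounded factor, and $|P|\le CR\sup_{[t-R,t]}\|v(s)\|$.
Translations are continuous in $L^1$, $\Phi$ is uniformly continuous, and $F'$ is locally Lipschitz.
So the parts $r\le R$ of \eqref{L} and \eqref{nonlin} differ by $o(1)(1+t_+)^{-\beta}\|v\|_\beta$ as $\sup_{[t-R,t]}\|v(s)\|\to0$. This proves (i).

The part $r\le R$ of the second term of \eqref{L} equals
\begin{equation}\label{trunc}
\int_0^RP\,G(r)*\Phi'(z+cr)\,dr-c^{-1}P(t,R)\,G(R)*\Phi(z+cR).
\end{equation}
This is equicontinuous, because $P$ is Lipschitz in $t$ and $\Phi,\Phi'\in BUC$.
The first term of \eqref{L} is a convolution in $(t,z)$.
Together with the claim, this gives (ii), and (iii) follows from the Arzel\`a--Ascoli theorem.
Indeed, the rescaled weight tends to $1$ locally.
If $z_k\to\pm\infty$, the integral in \eqref{trunc} tends to zero and the other term is $O(R^{-\alpha})$.
\end{proof}

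\subsection{A Liouville theorem}

Spectral stability enters only through the following result.

\begin{proposition}\label{prop:liou}
\begin{itemize}
\item[(i)] Let $E\in L^1((0,\infty)\times\bR)$ be matrix-valued, and let its Laplace--Fourier transform satisfy $\det(1-\widehat E(\lambda,\kappa))\ne0$ for $\operatorname{Re}\lambda\ge0$, $\kappa\in\bR$.
Then $v=E\star v$ has only the zero solution in $BC(\Omega_0)$.
\item[(ii)] Assume {\rm(S1)}. The wave is spectrally stable if and only if $v=\cL v$ has only the zero solution in $BC(\Omega_0)$.
\end{itemize}
\end{proposition}
\begin{proof}
For either equation, suppose that the Banach space of bounded complex solutions is nontrivial.
The shifts $v\mapsto v(\cdot-s,\cdot)$, $s\ge0$, form a contraction semigroup on it.
Its unit ball is uniformly equicontinuous, so the semigroup is norm continuous and has a bounded generator.
A boundary point $-\lambda$ of the spectrum of the generator is an approximate eigenvalue, and $\operatorname{Re}\lambda\ge0$.
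Hence there are solutions with
\[
\|v_k\|=1,\qquad \|v_k(\cdot-s,\cdot)-e^{-\lambda s}v_k\|\to0\quad(s\ge0).
\]
Choose points with $|v_k(t_k,z_k)|\ge1/2$.
Every limit of the corresponding translates has the form $e^{\lambda t}\psi(z)$, with $\psi$ bounded and nonzero.

In case (i), we obtain $\psi=\bigl(\int_0^\infty e^{-\lambda r}E(r)\,dr\bigr)*\psi$.
Wiener's lemma gives $\psi=0$, a contradiction.
Taking $E=GB_\pm$, we see that under (S1) the equations $V=\cL_\pm V$ have no nonzero bounded solutions.

In case (ii), it follows from Lemma~\ref{lem:frame}~(iii) that $z_k$ is bounded. So we get a nonzero solution $e^{\lambda t}\psi$ of $v=\cL v$.
Put $p_0:=-\pe{\psi}$.
Then $P=p_0e^{\lambda t}(1-e^{-\lambda r})/\lambda$, or $P=p_0r$ if $\lambda=0$.
By \eqref{trunc} and \eqref{m}, the equation $v=\cL v$ is equivalent to
\begin{equation}\label{mode}
(1-\cT_\lambda)\Bigl(\psi-\frac{p_0}\lambda\phi'\Bigr)=0\quad(\lambda\ne0),\qquad \psi=\cT_0\psi+p_0m\quad(\lambda=0).
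\end{equation}
If $\lambda\ne0$, (S2) gives $\lambda\psi=p_0\phi'$. Hence $(\lambda+\pe{\phi'})p_0=0$, and $\psi=0$.
If $\lambda=0$, (S3) gives $\pe\psi=0$ and $\psi\in\mathbb C\phi'$, so again $\psi=0$.

Conversely, suppose that $v=\cL v$ has only the zero solution.
If $\psi_1=\cT_\lambda\psi_1$ is as in (S2), then $\psi=\psi_1-\pe{\psi_1}\phi'/(\lambda+\pe{\phi'})$ solves \eqref{mode}.
So $\psi=0$, which forces $\pe{\psi_1}=0$ and $\psi_1=0$.
If $\psi_1=\cT_0\psi_1+pm$, we add a multiple of $\phi'$ to obtain a solution $\psi$ of \eqref{mode} with $p_0=p$.
Then $\psi=0$, which gives (S3).
\end{proof}

\subsection{Estimates in terms of the residual}

Let $\cY$ be the space of continuous functions on $\bR$ with finite limits at $\pm\infty$.
For $\lambda\ge0$, define $\cL_\lambda$ on $\cY$ by $\cL(e^{\lambda t}\psi)=e^{\lambda t}\cL_\lambda\psi$.
In particular, $\cL_0\psi=\cT_0\psi-\pe\psi m$.

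\begin{proposition}\label{prop:est}
If the wave is spectrally stable, there are $\delta_0,C_0>0$, independent of $T$, such that the following hold.
\begin{itemize}
\item[(i)] $\|v\|_\beta\le C_0\|v-\cL v\|_\beta$ for $v\in BC(\Omega_T)$.
\item[(ii)] Every tracked pair with $\|v\|_0\le\delta_0$ satisfies $\|v\|_\beta\le2C_0\|h\|_\beta$.
\item[(iii)] $1-\cL_0$ is invertible on $\cY$. For $b\in\bR^n$, the only bounded solution of $V=\cL V+b$ is $(1-\cL_0)^{-1}b$, and $-\pe V=\Lambda(b)$.
\item[(iv)] If a tracked pair has $\|v\|_0\le\delta_0$ and a constant residual $b$, then $\xi'-c=\Lambda(b)+o(|b|)$ uniformly as $b\to0$.
\end{itemize}
\end{proposition}
\begin{proof}
If (i) fails, there are $v_k$ with $\|v_k\|_\beta=1$ and $\|v_k-\cL v_k\|_\beta\to0$.
Choose $(t_k,z_k)$ where half of the norm is attained.
For $\beta=0$, Lemma~\ref{lem:frame}~(iii) gives a nonzero bounded solution of $V=\cL V$ or $V=\cL_\pm V$, contrary to Proposition~\ref{prop:liou}.
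For $\beta=\alpha$, the case just proved gives $\|v_k\|_0\to0$. Hence $t_k\to\infty$, and the same argument applies.
Part (ii) follows from (i) and Lemma~\ref{lem:frame}~(i).

By dominated convergence in \eqref{L}, $\cL_\lambda$ is norm continuous on $[0,\infty)$ and tends to $0$ as $\lambda\to\infty$.
By (i), $\|\psi\|\le C_0\|(1-\cL_\lambda)\psi\|$.
The method of continuity shows that $1-\cL_0$ is invertible.
This gives the existence of $\Lambda(b)$, and (S3) gives its uniqueness. The uniqueness of $V$ follows from (i).
In (iv), we have $\|v\|_0\le2C_0|b|$, and so $\|v-(1-\cL_0)^{-1}b\|_0\le C_0\|\cN(v)\|_0=o(|b|)$.
\end{proof}

\section{Convergence to spectrally stable waves}\label{sec:conv}

To apply these estimates to the Cauchy problem, we replace the past of the solution by the wave.
Since $\sA u_+=K*F(u_+)$, we may subtract constants and assume that $u_+=0$ and $F(0)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
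Take $x_0=0$ and $T\ge1$.
Let $\chi(t)$ increase continuously from $0$ for $t\le t_0-1$ to $1$ for $t\ge t_0$, and set $\tilde u:=\chi u+(1-\chi)\phi(x-ct)$.
Solve \eqref{track} for $\tilde u$, with $\xi=ct$ for $t\le t_0-1$.
Then $v=h=0$ for $t\le t_0-1$, and $|h|\le C\delta$ for $t\le t_0$.
For $t\ge t_0$,
\begin{equation}\label{res}
\begin{aligned}
\tilde u-G\star F(\tilde u)=S(t)u_0&+\int_0^{t_0}G(t-s)*\bigl[F(u)+I-F(\tilde u)\bigr](s)\,ds\\
&-\int_0^\infty G(t+s)*\Phi(\cdot+cs)\,ds .
\end{aligned}
\end{equation}
Splitting the first integral at $t_0-T$, we get $\|h\|_0\le C\delta+C_MT^{-\alpha}$.
Choose $\delta$ and $T$ so that this is less than $\delta_0/(2C_0)$.
The function $\|v(t)\|$ is continuous, so by Proposition~\ref{prop:est}~(ii) it never reaches $\delta_0$. Hence $u$ is global.
Since \eqref{res} is $O(t^{-\alpha})$, the same proposition with $\beta=\alpha$ gives (i).

The first integral in \eqref{res} is $O(t^{-1-\alpha})$.
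The second is $o(t^{-\alpha})$ uniformly on each half-line $x\ge-R$, because $\Phi(+\infty)=0$ and $t^{1+\alpha}G(t)$ converges in $L^1$.
Thus $t^\alpha$ times \eqref{res} tends to $h_*:=Q(0)u_0/\Gamma(1-\alpha)$ uniformly on such half-lines.
Recall also that $\cN(v)=o(t^{-\alpha})$.

Let $t_k\to\infty$, and apply Lemma~\ref{lem:frame}~(iii) with $z_k=0$.
If $u_0(+\infty)$ exists, the limit solves $V=\cL V+h_*(+\infty)$, where $h_*(+\infty)=\sA^{-1}u_0(+\infty)/\Gamma(1-\alpha)$.
Proposition~\ref{prop:est}~(iii) gives (ii).

Next take $z_k=-\xi(t_k)$.
In the variable $x=z+ct$, the limit solves $V=G\star(B_-V)+h_*(x)$.
By Proposition~\ref{prop:liou}~(i), this equation has at most one bounded solution.
So $V$ depends neither on $t$ nor on the sequence.
Under the hypotheses of (iii) we have $h_*\not\equiv0$, and hence, for some $x_1$,
\begin{equation}\label{lower}
t^\alpha\bigl(u(t,x_1)-\phi(x_1-\xi(t))\bigr)\to V(x_1)\neq0 .
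\end{equation}
As $\phi$ is nonconstant and has limits, $\|\phi(\cdot-y)-\phi\|\ge C^{-1}\min\{1,|y|\}$.
Therefore $\|u(t)-\phi(\cdot-y)\|\le t^{-\alpha}$ implies $y-\xi(t)=O(t^{-\alpha})$.
Since $\phi'(-\infty)=0$, \eqref{lower} remains true with such $y$ in place of $\xi(t)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
(i) The function $u^1(t):=S(t)u_0+\int_0^tG(t-s)*\Phi(\cdot-cs)\,ds$ is bounded and equals $\phi(x-ct)+O(t^{-\alpha})$.
On $[0,t_0]$ it is the solution for the stimulus $I=(\Phi(x-ct)-F(u^1))1_{\{t\le t_0\}}$.
Theorem~\ref{thm:stab} applies when $t_0$ is large.

(ii) Denote the kernel of order $\alpha'$ by $H_c^{\alpha'}$. Consider the map
\[
(\psi,\alpha')\mapsto\phi+\psi-H^{\alpha'}_{c-\pe\psi}*F(\phi+\psi)\qquad(\psi\in\cY).
\]
By Lemma~\ref{lem:kernel}, this map and its $\psi$-derivative are continuous.
At $(0,\alpha)$ the derivative is $1-\cL_0$, so the implicit function theorem gives the family of waves.

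Condition (S1) says that $\det(1-\widehat GB_\pm)\ne0$.
It persists, because $\widehat G$ vanishes at infinity and $G$ is continuous in $\alpha'$ as an element of $L^1((0,\infty)\times\bR)$.
With the same $\mathbf e$, the operator \eqref{L} on $BC(\Omega_T)$ is norm continuous in $\alpha'$.
So Proposition~\ref{prop:est}~(i) with $\beta=0$ persists with a uniform constant, and the new waves are spectrally stable by Proposition~\ref{prop:liou}.

The bound on $\|\cN\|_0$ is also locally uniform in $\alpha'$, since the kernels and profiles range over compact sets.
Hence $\delta$ and $T$ in Theorem~\ref{thm:stab} can be chosen uniformly.
The given solution satisfies \eqref{window} with $\delta/2$ for some $t_0$.
By continuous dependence on $[0,t_0]$, the perturbed solution satisfies \eqref{window} for the perturbed wave.
\end{proof}

\section{The fast and slow subsystems}\label{sec:sub}

From now on we assume \eqref{P}, and we put $\eta:=\eps^{1/\alpha}$ and $F(u):=u+f(u)$.
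The symbols $S,G,H_c$ refer to the scalar operator $\cA=\partial_x^2-1$.
The symbols $\Phi,B,m,\mathbf e,\cT_\lambda,\cL,\Lambda$ refer to the front $(c_0,q)$ of \eqref{front}.
It satisfies $q=H_{c_0}*F(q)$, as one sees by convolving \eqref{front} with $H_{c_0}$ and a test function.

We have $G(t,x)=\int_0^\infty\mathsf p_s(t)e^{-s}(4\pi s)^{-1/2}e^{-x^2/(4s)}ds$, where $\mathsf p_s>0$ is the stable density with Laplace transform $e^{-s\lambda^\alpha}$. Hence
\begin{equation}\label{Gpos}
G>0,\qquad \iint e^{-\lambda t+\nu x}G\,dx\,dt=\frac1{1+\lambda^\alpha-\nu^2}\quad(\lambda\ge0,\ |\nu|<1),
\end{equation}
and $\bar G:=\int_0^\infty G\,dt=\frac12e^{-|x|}$.
The bounds of Lemma~\ref{lem:kernel} hold here with the additional weight $1+|x|$; see Appendix~\ref{app}.

Let $j(s):=s^{\alpha-1}E_{\alpha,\alpha}(-\gamma s^\alpha)$, where $E_{\alpha,\alpha}$ and $E_\alpha$ are the Mittag-Leffler functions.
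This kernel is positive, has the Laplace transform $1/(\lambda^\alpha+\gamma)$, and obeys the bounds of Lemma~\ref{lem:kernel}~(i).
Comparing Laplace transforms, we can write the mild form of \eqref{eq:FHN} as
\begin{equation}\label{FHNmild}
\begin{aligned}
u(t)&=S(t)u_0+\int_0^tG(t-s)*(F(u)-w)(s)\,ds,\\
w(t)&=E_\alpha(-\gamma(\eta t)^\alpha)w_0+\int_0^{\eta t}j(r)u(t-r/\eta)\,dr .
\end{aligned}
\end{equation}
Likewise, the system with infinite memory is equivalent to $w=J_\eta u$ and $\cR u=0$, where
\[
J_\eta u(t):=\int_0^\infty j(r)u(t-r/\eta)\,dr,\qquad \cR u:=u-G\star(F(u)-J_\eta u).
\]
If $h_1$ is the first component of the residual of the full system, in the fixed frame, then $\cR u=h_1+G\star J_\eta h_1$.

\subsection{The front}

On $[0,1]$ we have $F'\ge a$, and $F'(0)=1-a$, $F'(1)=a$.
We use the following maximum principle, which follows by taking the supremum of $g_+$:
\begin{equation}\label{MP}
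\begin{gathered}
\text{if $g$ is bounded, $\tilde B\ge0$, $g\le G\star(\tilde Bg)$,}\\
\text{and $\textstyle\sup_{\{g>0\}}G\star\tilde B<1$, then $g\le0$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:front}
The front is spectrally stable, and $\Lambda(1)>0$.
\end{lemma}
\begin{proof}
Condition (S1) holds since $B_\pm<1$.
We claim that a real $g\in BC(\bR)$ with $g\le\cT_0g$ is a multiple of $q'$.
Choose $R$ with $\sup_{|z|\ge R}\cT_01<1$, and add a multiple of $q'$ to $g$ so that $\max_{[-R,R]}g=0$.
Then $g\le0$ by \eqref{MP}.
At a zero of $g$ we have $\cT_0g\ge0$, so $g\equiv0$ by the positivity of $G$ and $B$.

If $\psi=\cT_\lambda\psi\not\equiv0$, then $|\psi|\le\cT_0|\psi|$.
By the claim, $|\psi|>0$ and equality holds.
So $e^{-\lambda r}\psi(y)/|\psi(y)|$ is independent of $(r,y)$, and $\lambda=0$. This is (S2).
By \eqref{trunc}, $m=\int_0^\infty rG(r)*\Phi'(\cdot+cr)\,dr<0$.
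Applying the claim to $\pm\operatorname{Re}\psi$ and $\pm\operatorname{Im}\psi$ gives (S3).
Finally, $\psi=\cT_0\psi+pm+1$ with $p\le0$ would give $-\psi<\cT_0(-\psi)$, which the claim excludes.
\end{proof}

We also need one solution of the scalar Cauchy problem that converges to the front.
We adapt the barriers of \cite{FM} and the sliding argument of \cite{BH}.

\begin{lemma}\label{lem:launch}
The solution $u^f$ of $\partial_t^\alpha u=u_{xx}+f(u)$ with initial value $q_0:=\bar G*\Phi$ converges to $(c_0,q)$.
\end{lemma}
\begin{proof}
Write $c=c_0$.
The resolvent identity gives $S(t)q_0=\int_t^\infty G(r)*\Phi\,dr$.
So $u^f$, extended by $q(x)$ for $t<0$, satisfies $u=G\star F(u)$ for $t\ge0$.
Monotone iteration gives $q(x-ct)\le u^f\le1$.

\smallskip\noindent\textbf{Step 1: An upper barrier.}
Fix $\nu\in(0,1)$ with $\nu^2\le(c\nu/2)^\alpha$.
By \eqref{Gpos}, $H_c*e^{-\nu z}\le e^{-\nu z}$.
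Since $\Phi\le(1-a/2)q+Ce^{-\nu z}$, iterating $q=H_c*\Phi$ gives $q,\Phi\le Ce^{-\nu z}$.

Let $\zeta(0)=0$ and $\zeta'(t)=e^{-\nu ct_+/2}$. For $x_0>0$, set
\[
z:=x-x_0-ct-\zeta(t),\quad \Theta:=\delta\min\{1,e^{-\nu(x-x_0-ct/2)}\},\quad \bar u:=q(z)+\Theta .
\]
By \eqref{Gpos}, $G\star\Theta\le\Theta$.
There are $R$ and $C_1$ such that, for small $\delta$,
\[
F(\bar u)\le\Phi(z)+(1-a/2)\Theta+C_1\Theta1_{\{|z|\le R\}},\qquad \Theta1_{\{|z|\le R\}}\le e^{\nu R}\delta\zeta'(t).
\]
Let $z'$ be the value of $z$ at $(t-r,x-y)$. Then
\[
q(z)-G\star\Phi(z)=\iint G(r,y)\bigl[\Phi(z'-\zeta(t)+\zeta(t-r))-\Phi(z')\bigr]dy\,dr,
\]
and the bracket is nonnegative.
Choose $r_0\in(0,1)$ with $C_1\int_0^{r_0}\!\int e^{\nu|y|}G\,dy\,dr\le a/4$.
The lags $r<r_0$ then contribute at most $a\Theta/4$ to $G\star(C_1\Theta1_{\{|z|\le R\}})$.
For $r\ge r_0$, we have $\zeta(t)-\zeta(t-r)\ge r_0e^{-\nu c/2}\zeta'(t-r)$.
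If also $|z'|\le R$, the bracket is therefore at least a fixed positive multiple of $\zeta'(t-r)$, and it exceeds $C_1\Theta(t-r,x-y)$ for small $\delta$.
Hence
\[
\bar u-G\star F(\bar u)\ge a\Theta/4,
\]
with $\delta$ independent of $x_0$.

For $-x_0/(1+c)\le t\le0$ we have $\bar u\ge q(x)$.
At any time $t\ge0$, the earlier past of $u^f$ contributes at most $\int_{x_0/(1+c)}^\infty G(r)*\Phi\,dr$.
This is $o(1)\min\{1,e^{-\nu x}\}$ as $x_0\to\infty$, so it is at most $a\Theta/4$ for large $x_0$.
Since $F$ is increasing on $[0,1+\delta]$, monotone iteration gives $u^f\le\bar u$ for $t\ge0$.

\smallskip\noindent\textbf{Step 2: Sliding.}
Along some sequence $t_k\to\infty$, $u^f(t+t_k,x+ct_k)$ converges to a solution $\hat u$ of $u=G\star F(u)$ on $\bR^2$.
By the two barriers, the convergence is uniform in $x$ and locally uniform in $t$, and
$q(x-ct)\le\hat u\le q(x-ct-s)$ for some $s$.
Take the least such $s$.

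For large $R$, the infimum of $q(x-ct-s)-\hat u$ over $|x-ct|\le R$ is zero.
Otherwise, \eqref{MP} would apply to $\hat u-q(x-ct-s')$ for some $s'<s$, with $\tilde B$ the difference quotient of $F$.
So a limit of translates of $\hat u$ along $x=ct$ touches $q(x-ct-s)$.
By positivity, the two functions agree at all earlier times.
Hence $u^f$ satisfies \eqref{window} for any given $\delta$ and $T$, and Theorem~\ref{thm:stab} applies.
\end{proof}

\subsection{The slow dynamics}

Put $\cI_-:=[u_*-1,0]$ and $\cI_+:=[u_*,1]$. The cubic satisfies
\begin{equation}\label{sym}
F(u_*-u)=u_*+w_*-F(u),\qquad a\le F'\le1-a\ \text{ on }\cI_\pm .
\end{equation}
In particular, $u_*-q$ is a wave of speed $c_0$ when $w$ is frozen at $w_*$. We call it the back.
Choose smooth functions $f_\pm$ on $\bR$, equal to $f$ near $\cI_\pm$, with $-1\le f_\pm'\le-a/2$.
Their inverses $U_\pm$ map $[0,w_*]$ onto $\cI_\pm$.
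The slow equation is
\begin{equation}\label{slow}
\partial_s^\alpha W=n_\pm(W):=U_\pm(W)-\gamma W,\qquad W(0)=\mu\in[0,w_*].
\end{equation}

\begin{lemma}\label{lem:slow}
\begin{itemize}
\item[(i)] With the sign $+$, the solution $W_\mu^+$ has a continuous positive derivative for $s>0$, which is $O(s^{\alpha-1})$ near $0$.
It reaches $w_*$ at a time $L_\mu$, and $\mu\mapsto L_\mu$ is a homeomorphism of $[0,w_*]$ onto $[0,L]$.
\item[(ii)] If the sign changes from $+$ to $-$ at a time in $[0,L_\mu]$, the solution stays in $[0,w_*]$.
It tends to zero uniformly in $\mu$ and in the switching time.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\varkappa\ge\|n_\pm'\|$, and let $j_\varkappa$ be $j$ with $\varkappa$ in place of $\gamma$.
For any constant $M$,
\begin{equation}\label{slowrep}
W-M=(\mu-M)E_\alpha(-\varkappa s^\alpha)+j_\varkappa*\bigl[n_\pm(W)+\varkappa(W-M)\bigr].
\end{equation}
The bracket is nondecreasing in $W$, and $n_\pm(0)\ge0$.
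So $W\ge0$, and $W_\mu^+$ is strictly increasing in $\mu$.

A solution of an Abel equation with a $C^1$ nonlinearity is absolutely continuous, and $C^1$ for $s>0$ \cite{MF}.
For $W=W_\mu^+$, differentiation gives
\[
W'=n_+(\mu)j_\varkappa+j_\varkappa*\bigl[(n_+'(W)+\varkappa)W'\bigr].
\]
By \eqref{P}, $n_+\ge n_+(w_*)>0$ on $[0,w_*]$.
This gives the assertions on $W'$.
It also gives $W\ge n_+(w_*)s^\alpha/\Gamma(1+\alpha)$ as long as $W\le w_*$.
So $L_\mu$ is finite, continuous and strictly decreasing, and (i) follows.

In (ii), suppose that $M:=\max_{[0,s]}W=W(s)>w_*$.
For large $\varkappa$, the bracket in \eqref{slowrep} is nonpositive before the switch, where $W\le w_*$.
It is also nonpositive after the switch, where $n_-(W)\le0$.
Then \eqref{slowrep} gives $W(s)<M$, a contradiction.
Finally, $U_-(W)\le0$ and $U_+(W)\le1$ yield $W(s)\le w_*E_\alpha(-\gamma s^\alpha)+\int_{s-L}^sj$ for $s>L$.
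\end{proof}

From now on, $W$ denotes the solution with $\mu=0$ and switching time $L$, and $W'(L)>0$ is its left derivative.
We set $U:=U_+(W)$ on $(0,L]$, $U:=U_-(W)$ on $(L,\infty)$, and $U=W=0$ on $(-\infty,0]$.
Then $W=j*U$ and $U(\pm\infty)=0$.

\section{Construction and stability of the pulse}\label{sec:pulse}

Put $\cJ_\ell\phi(z):=\int_0^\infty j(r)\phi(z+\ell r)\,dr$.
A pulse is a nonzero solution in $C_0(\bR)$ of
\begin{equation}\label{pulse}
\phi=H_c*(F(\phi)-\omega),\qquad\omega=\cJ_{c/\eta}\phi .
\end{equation}
With $\cU(\theta,w):=\theta U_+(w)+(1-\theta)U_-(w)$, our approximate pulse is
\[
\phi_\ell^0(z):=\cU\bigl(q(z)-q(z+L\ell),\,W(-z/\ell)\bigr).
\]
As $\ell\to\infty$, $\phi^0_\ell(-\ell s)\to U(s)$ uniformly away from $s=0$ and $s=L$.
Hence $\cJ_\ell\phi_\ell^0-W(-\cdot/\ell)\to0$ uniformly.

After passing to a subsequence, any sequence of points $z$ is of one of three types.
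At the \emph{front}, $z$ is bounded, and $(\phi^0_\ell,\cJ_\ell\phi^0_\ell)(z+\cdot)$ tends locally to a translate of $(q,0)$.
At the \emph{back}, $z+L\ell$ is bounded, and the limit is a translate of $(u_*-q,w_*)$.
At \emph{outer} points, $|z|$ and $|z+L\ell|$ tend to infinity, and the limit is a constant $(U_\pm(w),w)$ with $w\in[0,w_*]$.

\subsection{Linear response of the recovery variable}

The following lemma is used for both existence and stability.

\begin{lemma}\label{lem:site}
Let $\eta_k\to0$ and $s_0\in[-\infty,\infty]$. Let $v_k,B_k,b_k,d_k$ be uniformly bounded on $\Omega_0$, with
\begin{equation}\label{site}
v_k=G\star(B_kv_k-y_k)+d_k,\qquad y_k=J_{\eta_k}v_k+b_k .
\end{equation}
In the variables $(T,x)$ with $T=\eta_kt$, assume that $B_k\to F'(U(s_0+T))$ and $d_k\to0$ locally uniformly in $x$, for all but finitely many $T\le0$.
\begin{itemize}
\item[(i)] If $b_k\to0$ locally uniformly in $(T,x)$, then $y_k\to0$ locally uniformly in $(t,x)$.
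\item[(ii)] Let $s_0=L$, and let $b_k\to b(L+T)$ locally uniformly in $(T,x)$, where
\begin{equation}\label{b}
b(s)=\int_0^\infty U(s-r)\,\partial_r\bigl[j(r)(\Pi(s)-\Pi(s-r))\bigr]dr
\end{equation}
and $\Pi$ is Lipschitz with $\Pi(0)=0$.
Then $y_k\to\Pi(L)W'(L)$ locally uniformly in $(t,x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $b=0$ in case (i). We work in the variables $(T,x)$, and let $V$ be a weak-$*$ limit of $v_k$.
Since $v_k-d_k$ is equicontinuous in $x$ and $j\in L^1$, $y_k$ converges locally uniformly to $Y=j*V+b$.
The kernel $G$ becomes $\eta_k^{-1}G(T/\eta_k,x)$, whose action on $L^1$ converges strongly to convolution with $\bar G$ in $x$. Therefore
\begin{equation}\label{outer}
V=\bar G*_x\bigl(F'(U)V-Y\bigr),\qquad Y=j*_TV+b .
\end{equation}

For $s:=s_0+T\le0$, and for all $T$ if $s_0=\pm\infty$, we have $U=b=0$.
There $V=-(a-\partial_x^2)^{-1}Y$, so $Y$ solves a convolution equation with the symbol
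\[
1+\frac1{(\lambda^\alpha+\gamma)(a+\kappa^2)}\ne0\qquad(\operatorname{Re}\lambda\ge0).
\]
By Proposition~\ref{prop:liou}~(i), $V=Y=0$ in this region.

For $s>0$, the first equation in \eqref{outer} and \eqref{sym} give $\|V(s)\|\le a^{-1}\|Y(s)\|$.
By Gr\"onwall's inequality, \eqref{outer} has at most one bounded solution. This proves (i).

For $0<s\le L$, we have $W'=j+j*U'$ and $W'=f'(U)U'$, with convolutions over $(0,s)$.
An integration by parts in \eqref{b} gives $b=\Pi W'-j*(\Pi U')$.
Hence the bounded solution is $(V,Y)=(\Pi U',\Pi W')$, which proves (ii).
\end{proof}

\subsection{Existence}

We prescribe the width of the pulse and treat $\eta$ as an unknown.

\begin{proposition}\label{prop:exist}
For every small $\eta$, there are a solution $(c_\eps,\phi_\eps,\omega_\eps)$ of \eqref{pulse} with $\phi_\eps\in C_0(\bR)$ and a number $\ell=\ell(\eta)$ such that
\[
c_\eps\to c_0,\qquad\eta\ell\to c_0,\qquad\|\phi_\eps-\phi_\ell^0\|\to0\qquad(\eta\to0).
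\]
\end{proposition}
\begin{proof}
With $\phi=\phi_\ell^0+\psi$, define a map on a neighborhood of $(0,c_0,0)$ in $C_0(\bR)\times\bR^2$ by
\[
\cF_\ell(\psi,c,\tau):=\Bigl(\phi-H_c*\bigl(F(\phi)-\cJ_{\ell/(1+\tau)}\phi\bigr),\ \pe\psi,\ \pe{\psi(\cdot-L\ell)}\Bigr).
\]
Since $\cJ_{\ell/(1+\tau)}\phi=\int_0^\infty(1+\tau)j((1+\tau)r)\phi(\cdot+\ell r)\,dr$, its second derivatives are bounded uniformly in $\ell$.
Checking the three types of points shows that $\cF_\ell(0,c_0,0)\to0$.

The derivative at this point is Fredholm of index zero.
Indeed, up to compact terms, its first component is $\psi-H_{c_0}*((1-a)\psi-\cJ_\ell\psi)$.
This operator has the symbol
\[
\widehat H_{c_0}(\kappa)\Bigl[(-ic_0\kappa)^\alpha+\kappa^2+a+\frac1{(-i\ell\kappa)^\alpha+\gamma}\Bigr].
\]
The bracket has positive real part, so the operator is invertible by Wiener's lemma.

We claim that the derivative is bounded below, uniformly for large $\ell$.
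Otherwise there is a sequence $\ell\to\infty$ with $\|\psi\|+|p|+|\tau|=1$, along which both phase conditions tend to zero and
\begin{align*}
\psi&=H_{c_0}*\bigl(F'(\phi_\ell^0)\psi-y\bigr)+p\,\partial_cH_{c_0}*\bigl(F(\phi^0_\ell)-\cJ_\ell\phi_\ell^0\bigr)+o(1),\\
y&=\cJ_\ell\psi+\tau\int_0^\infty(rj)'\phi_\ell^0(\cdot+\ell r)\,dr .
\end{align*}
We may assume that $p\to\bar p$ and $\tau\to\bar\tau$.
The term containing $p$ tends to zero at outer points, because $\int\partial_cH_c=0$.
So Lemma~\ref{lem:site} applies to $\psi(z_k+x-c_0t)$, with $\eta_k=c_0/\ell$ and $s_0=-\lim z_k/\ell$.

At the front, $y\to0$, and a local limit of $\psi$ satisfies $\bar\psi=\cT_0\bar\psi+\bar pm$ and $\pe{\bar\psi}=0$.
By (S3), $\bar p=0$ and $\bar\psi=0$.
At the back, we take $\Pi(s)=\bar\tau s$ and obtain $\bar\psi=\cT_0\bar\psi-\bar\tau LW'(L)$ and $\pe{\bar\psi}=0$.
Since $\Lambda(1)\ne0$, we get $\bar\tau=0$ and $\bar\psi=0$.
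Now Lemma~\ref{lem:site}~(i) gives $y\to0$ at all points.
At outer points, the limit satisfies $\|\bar\psi\|\le(1-a)\|\bar\psi\|$.
Hence $\|\psi\|\to0$, a contradiction.

By contraction, for large $\ell$ the map $\cF_\ell$ has a unique zero in a ball of fixed radius.
This zero is continuous in $\ell$ and tends to $(0,c_0,0)$.
It solves \eqref{pulse} with $\eta=c(1+\tau)/\ell$, which takes every small positive value by the intermediate value theorem.
\end{proof}

Put $\Phi_\eps:=F(\phi_\eps)-\omega_\eps$.
The map $\phi\mapsto F(\phi)-\cJ_{c/\eta}\phi$ commutes with translations and is Lipschitz on bounded sets, uniformly in $\eta$.
So the proof of Lemma~\ref{lem:reg} shows that $\Phi_\eps'$ is bounded and equicontinuous, uniformly in $\eta$.
Consequently, $\Phi_\eps'$ tends locally to $\Phi'$ at the front, to $-\Phi'$ at the back, and to $0$ at outer points.

\subsection{A stability estimate uniform in $\eps$}

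Write $c=c_\eps$. We now let the front and the back move separately.
Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,L/3]$ and $\chi=1$ on $[2L/3,\infty)$.
For $u\in BC(\Omega_T)$ and continuous, piecewise $C^1$ functions $\xi$ and $\sigma$, set
\begin{equation}\label{Z}
Z:=x-\xi(t)-\sigma(t)\chi\Bigl(\frac{\xi(t)-x}\ell\Bigr),\quad v:=u-\phi_\eps(Z),\quad\xi_b:=\xi+\sigma-L\ell .
\end{equation}
Thus $\xi_b$ is the position of the back, and $\sigma$ is the loss of width. Define
\begin{gather*}
N:=\|v\|+\|\xi'-c\|+\|\sigma'\|+\eta\|\sigma\|,\\
g:=\bigl(\xi'-c+\pe{v(t,\xi+\cdot)},\ \ \xi_b'-c-\pe{v(t,\xi_b+\cdot)}\bigr).
\end{gather*}

\begin{proposition}\label{prop:unif}
There are $\delta_1,C_1>0$ such that, for all small $\eta$ and all $T$, the bound $N\le\delta_1$ implies
\[
\|\cR u\|\le C_1N,\qquad N\le C_1\bigl(\|\cR u\|+\|g\|\bigr).
\]
Moreover, $\cR u=0$ and $\|u\|\le\delta_1$ imply $u=0$.
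\end{proposition}
\begin{proof}
\textbf{Step 1: The equation for $v$.}
With $\tilde B=F'(\phi_\eps(Z))+O(N)$, we have
\[
v=G\star(\tilde Bv-y)+d+\cR u,\qquad y=J_\eta v+b,
\]
where $d:=G\star\Phi_\eps(Z)-\phi_\eps(Z)$ and $b:=J_\eta[\phi_\eps(Z)]-\omega_\eps(Z)$.

Since $Z_t=-c+O(N)$ and $Z_x=1+O(N)$, we can write $Z(t-r,x-x')=Z(t,x)+cr-x'+P$, with $|P|\le CN(r+|x'|)$ and $|P_r|\le CN$. Then
\[
d=\iint G(r,x')\bigl[\Phi_\eps(Z+cr-x'+P)-\Phi_\eps(Z+cr-x')\bigr]dx'\,dr .
\]
On $r>R$ we use \eqref{ibp}, integrate by parts, and apply the weighted kernel bounds. This gives
\begin{equation}\label{d}
d=\int_0^R\!\!\int_{\bR}\!\int_0^1G(r,x')\,P\,\Phi_\eps'(Z+cr-x'+\theta P)\,d\theta\,dx'\,dr+O(NR^{-\alpha}).
\end{equation}

For $b$, put $\Psi(s):=\phi_\eps(-cs/\eta)$ and $s:=-\eta Z/c$. Define
\[
A(r):=\frac\eta{cN}\int_{t-r/\eta}^t(Z_t+c)(t',x)\,dt',
\]
so that $|A'|\le C$ and $b=\int_0^\infty j(r)[\Psi(s-r+NA)-\Psi(s-r)]\,dr$.
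By \eqref{ibp} again,
\begin{equation}\label{bN}
\frac bN=\int_0^\infty\Bigl[Aj'\int_0^1\Psi(s-r+\theta NA)\,d\theta+A'j\,\Psi(s-r+NA)\Bigr]dr .
\end{equation}
In particular $|b|+|d|\le CN$, which gives the first inequality.

If the second inequality fails, there is a sequence with $\eta\to0$, $0<N\to0$ and $\|\cR u\|+\|g\|=o(N)$.
We classify points by the value of $Z$.
By \eqref{d}, $d/N\to0$ at outer points.
So, after translation to any base points $(t_k,x_k)$, the functions $v/N$ are in the setting of Lemma~\ref{lem:site}, with $s_0=\lim s(t_k,x_k)$.

\smallskip\noindent\textbf{Step 2: The front.}
Take any times $t_k$, and $x_k=\xi(t_k)$.
Then $s_0=0$.
Since $\Psi\to0$ on $(-\infty,0)$, \eqref{bN} and Lemma~\ref{lem:site}~(i) give $y/N\to0$.
Near the front, and for bounded $r$ and $x'$, we have $P=\int_{t-r}^t(\xi'-c)$.
Comparing \eqref{d} with \eqref{trunc}, we see that a subsequence of $N^{-1}v(t_k+t,\xi(t_k+t)+z)$ converges locally uniformly to a bounded solution of $V=\cL V$.
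Hence $V=0$.
As the times were arbitrary, $\|\xi'-c\|=o(N)$.

\smallskip\noindent\textbf{Step 3: The back.}
Now take $x_k=\xi_b(t_k)$, so that $s_0=L$. Let $\Sigma:=\lim\eta\sigma(t_k)/N$ along a subsequence.
Define $t_k'$ by $\xi(t_k')=x_k$; then $\eta(t_k-t_k')\to L$.
The functions
\[
\Pi_k(s):=\frac\eta{cN}\int_{t_k'}^{t_k+(s-L)/\eta}(Z_t+c)(t,x_k)\,dt\qquad(s\le L)
\]
are uniformly Lipschitz. A subsequence converges to some $\Pi$ with $\Pi(0)=0$.
A bounded change of $x$ changes $A$ by $O(\eta)$.
So in \eqref{bN}, $A(r)\to\Pi(s)-\Pi(s-r)$ locally uniformly, and $A'$ converges weakly-$*$.
Since $j,rj'\in L^1$, $b/N$ converges to the function \eqref{b}.

By \eqref{Z}, we have
\[
\int_{t_k'}^{t_k}(Z_t+c)(t,x_k)\,dt=-\sigma(t_k)-\int_{t_k'}^{t_k}(\xi'-c)\,dt .
\]
By Step 2, $\Pi(L)=-\Sigma/c_0$.
Thus $y/N\to y_0:=-\Sigma W'(L)/c_0$ by Lemma~\ref{lem:site}~(ii).
As in Step 2, and using \eqref{sym}, $-N^{-1}v(t_k+t,\xi_b(t_k+t)+z)$ converges to the bounded solution of $V=\cL V+y_0$.
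Proposition~\ref{prop:est}~(iii) shows that $(\xi_b'(t_k)-c)/N\to\Lambda(1)y_0$.
Therefore, uniformly in $t$,
\[
\sigma'=-k_0\eta\sigma+o(N),\qquad k_0:=\Lambda(1)W'(L)/c_0>0 .
\]
Since $\sigma$ is bounded on $(-\infty,T]$, it follows that $\eta\|\sigma\|+\|\sigma'\|=o(N)$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
We now have $Z_t+c=o(N)$, so $\|b\|=o(N)$.
By Lemma~\ref{lem:site}~(i), $y/N\to0$ at all points.
Steps 2 and 3 show that $v/N\to0$ at the front and the back.
At outer points, any limit satisfies $\|V\|\le(1-a)\|V\|$.
Hence $\|v\|=o(N)$, contrary to the definition of $N$.

For the last assertion, suppose that $\cR u=0$ along a sequence with $\eta\to0$ and $0<\|u\|\to0$.
Apply Lemma~\ref{lem:site}~(i) to $u/\|u\|$ with $s_0=\infty$, and conclude as at outer points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pulse}~{\rm(i)}]
Proposition~\ref{prop:exist} gives the pulse, with $d_\eps=L\ell$.
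Fix a small $\eta$.
The matrix $\left(\begin{smallmatrix}-\kappa^2-a&-1\\ \eps&-\eps\gamma\end{smallmatrix}\right)$ has negative trace and positive determinant, while $\operatorname{Re}\lambda^\alpha\ge0$. So (S1) holds.

We apply Proposition~\ref{prop:liou}~(ii) to the full system, with the test function $(\mathbf e,0)$.
Let $(V,Y)$ be a bounded real solution of its linearized equation on $\Omega_0$.
For small $\theta>0$, put $\xi'=c-\theta\pe V$ and $u=\phi_\eps(x-\xi)+\theta V(t,x-\xi)$.
By Lemma~\ref{lem:frame}~(i), $\|\cR u\|=o(\theta)$.
Since $\pe{\phi_\eps'(\cdot-L\ell)}<0$, the equation
\[
\Sigma'=\pe{\phi_\eps'(\cdot-L\ell)}\Sigma+\pe{V(t)}+\pe{V(t,\cdot-L\ell)}
\]
has a bounded solution on $(-\infty,0]$.
With $\sigma=\theta\Sigma$, we have $N=O(\theta)$ and $\|g\|=O(\theta^2)$.
Proposition~\ref{prop:unif} gives $N=o(\theta)$, so $\Sigma=0$ and $V=0$.
The linearized operator depends only on the first component, so $Y=0$ as well.
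\end{proof}

\section{Convergence to the pulse}\label{sec:cauchy}

The recovery variable remembers its initial value for times of order $1/\eta$.
We follow a solution through this period and then apply Proposition~\ref{prop:unif}.
We use the slow variables $T=\eta t$ and $X=\eta x/c_0$.

Choose $\mu\in C_c(\bR;[0,w_*])$ with
\[
\mu(X)=0\quad(X\ge0),\qquad L_{\mu(X)}=L+X\quad(-L\le X\le0).
\]
This is possible by Lemma~\ref{lem:slow}~(i). We take the initial data
\begin{equation}\label{data}
w_0(x)=\mu(X),\qquad u_0(x)=\cU\bigl(q_0(x)-q_0(x+c_0L/\eta),\,w_0(x)\bigr).
\end{equation}
For each $X$, let $W^0(T,X)$ solve \eqref{slow} with initial value $\mu(X)$, the sign being $+$ exactly when $T-L<X<T$.
By Gr\"onwall's inequality, $W^0$ is continuous on $[0,\infty)\times[-\infty,\infty]$.
By Lemma~\ref{lem:slow}, it takes values in $[0,w_*]$, and it equals $0$ on $X=T$ and $w_*$ on $X=T-L$.
It equals $W(T-X)$ for $X\ge0$, and so
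\begin{equation}\label{forget}
\sup_X|W^0(T,X)-W(T-X)|\to0\qquad(T\to\infty).
\end{equation}

We cut off $F$ outside $[-2,2]$, so that solutions are global.
Our estimates will give $|u|<2$, so the cutoff has no effect.

\begin{proposition}\label{prop:transient}
Fix $T_1>0$, and let $(u,w)$ be the solution with data \eqref{data}.
For small $\eta$, we have $|u|<2$ for $\eta t\le T_1$.
There are $C^1$ functions $\xi_1,\xi_2$ such that $\xi_i'\to c_0$ and
\begin{multline*}
N_1(t):=\bigl\|u(t)-\cU\bigl(q(x-\xi_1)-q(x-\xi_2),W^0(T,X)\bigr)\bigr\|\\
+|\eta\xi_1/c_0-T|+|\eta\xi_2/c_0-T+L|\longrightarrow0
\end{multline*}
as $\eta\to0$, uniformly for $T_1/2\le\eta t\le T_1$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Bounded times.}
Local limits of translates of $(u_0,w_0)$ are translates of $(q_0,0)$, translates of $(u_*-q_0,w_*)$, or constants $(U_\pm(w),w)$.
On bounded time intervals, $w-w_0\to0$.
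Gr\"onwall's inequality in the norm $\sup|u|/(1+|x|)$ shows that the corresponding limits of $u$ are $u^f$, $u_*-u^f$, or the same constants.

Let $\xi^f$ be the position of $u^f$ constructed in the proof of Theorem~\ref{thm:stab}. It satisfies \eqref{track} for large $t$.
Fix a small $\delta$, and then a large $t_0$ such that $\|u^f(t)-q(\cdot-\xi^f(t))\|\le\delta/2$ for $t\ge t_0$.
For $t\ge t_0$, define
\[
\xi_1'=c_0-\pe{u(t,\xi_1+\cdot)-q},\qquad\xi_2'=c_0-\pe{u_*-u(t,\xi_2+\cdot)-q},
\]
with $\xi_1(t_0)=\xi_2(t_0)+c_0L/\eta=\xi^f(t_0)$.
Then $\limsup N_1\le\delta/2$ on bounded time intervals.
Let $t^*$ be the smaller of $T_1/\eta$ and the first time at which $N_1=\delta$.
It follows that $t^*\to\infty$.

On $[t_0,t^*]$, the functions $u(t,\xi_1+\cdot)$ and $u_*-u(t,\xi_2+\cdot)$ are locally within $\delta'+o(1)$ of $q$.
Here $\delta'\to0$ as $\delta\to0$, by the continuity of $W^0$.
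In particular, $|\xi_i'-c_0|\le c_0/2$.
Along a subsequence, $\eta t^*\to T^*$, and $\eta\xi_i/c_0$ converges uniformly to a strictly increasing Lipschitz function $X_i(T)$.
We have $X_1(0)=0$, $X_2(0)=-L$ and $X_2<X_1$.
Define $\tilde W$ like $W^0$, but with the sign $+$ when $X_2(T)<X<X_1(T)$.

\smallskip\noindent\textbf{Step 2: The recovery variable.}
We claim that $w(t_k,x_k)\to\tilde W(T,X)$ whenever $t_k\le t^*$ and the slow coordinates of $(t_k,x_k)$ tend to $(T,X)$, with $X\in[-\infty,\infty]$.
This is clear if $T=0$.
Otherwise, put $\tilde U:=U_\pm(\tilde W(\cdot,X))$, with the same signs. Set
\[
\Delta_k(t,x):=|u(t,x_k+x)-\tilde U(\eta t)|\quad(0\le t\le t_k),\qquad\Delta_k:=0\quad(t<0).
\]
By \eqref{FHNmild}, $|w(t,x_k+x)-\tilde W(\eta t,X)|\le J_\eta\Delta_k+o(1)$, locally in $x$.

Consider a slow time in $(0,T)$ at which $X$ lies on neither curve $X_i$.
On bounded $(t,x)$-neighborhoods of the corresponding point, $u$ is within $2\delta$ of the appropriate interval $\cI_\pm$, where $f=f_\pm$.
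Since $f_\pm(\tilde U)=\tilde W$ and $0\le1+f_\pm'\le1-a/2$, we have there
\[
\Delta_k\le G\star\bigl((1-a/2)\Delta_k+J_\eta\Delta_k\bigr)+o(1).
\]
As in Lemma~\ref{lem:site}, a weak-$*$ limit satisfies $\Delta\le\bar G*_x((1-a/2)\Delta+j*\Delta)$.
So $\sup_x\Delta\le(2/a)\,j*\sup_x\Delta$, and $\Delta=0$ by Gr\"onwall's inequality.
Since $u$ is equicontinuous in $x$, we get $J_\eta\Delta_k(t_k,0)\to0$. This proves the claim.

\smallskip\noindent\textbf{Step 3: The interfaces.}
Suppose in addition that $t_k\to\infty$.
Every local limit $\hat u$ of $u(t_k+\cdot,x_k+\cdot)$ solves
\begin{equation}\label{frozen}
\hat u=G\star F(\hat u)-\tilde W(T,X)\qquad\text{on }\Omega_0 .
\end{equation}
For $x_k=\xi_1(t_k)$, we have $\tilde W(T,X)=0$, because $\mu(X)=0$ and the sign has always been $-$.
Together with the limit of $\xi_1(t_k+\cdot)-x_k$, $\hat u$ forms a tracked pair with $\|v\|_0\le\delta'\le\delta_0$ and zero residual.
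By Proposition~\ref{prop:est}~(ii), $v=0$.
Hence $\xi_1'(t_k)\to c_0$ and $X_1(T)=T$.

For $x_k=\xi_2(t_k)$, \eqref{sym} shows that $u_*-\hat u$ gives a tracked pair with $\|v\|_0\le\delta'$ and constant residual
\[
b=\tilde W(T,X)-w_*=W^+_{\mu(X)}\bigl(T-\max\{X,0\}\bigr)-w_*,\qquad X=X_2(T).
\]
Put $Y(T):=X_2(T)-T+L$.
By Lemma~\ref{lem:slow}~(i) and the choice of $\mu$, $b$ has the sign of $-Y(T)$.
Also $b=O(\delta')$, by Lemma~\ref{lem:frame}.
For small $\delta$, Proposition~\ref{prop:est}~(iv) and $\Lambda(1)>0$ give $\limsup Y(T)(\xi_2'(t_k)-c_0)\le0$.
Since $\xi_2'(T/\eta)/c_0-1$ converges weakly-$*$ to $Y'$, Fatou's lemma gives $YY'\le0$ almost everywhere.
As $Y(0)=0$, we get $Y\equiv0$.
Hence $\tilde W=W^0$ and $b=0$. It follows that $v=0$ at the back, and $\xi_2'(t_k)\to c_0$.

If $|x_k-\xi_i(t_k)|\to\infty$ for $i=1,2$, then $\hat u$ takes values near one of the intervals $\cI_\pm$.
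There $F$ is a contraction, so \eqref{frozen} gives $\hat u=U_\pm(W^0(T,X))$.
We have shown that $N_1(t_k)\to0$ whenever $t_k\to\infty$ and $t_k\le t^*$.
Taking $t_k=t^*$ gives $t^*=T_1/\eta$ for small $\eta$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pulse}~{\rm(ii)}]
Let $\delta_2>0$ be small.
Choose $T_1$ such that $T_1^{-\alpha}\le\delta_2$ and the supremum in \eqref{forget} is at most $\delta_2$ for $T\ge T_1/2$.
Put $t_1:=T_1/\eta$.
Below, $\eta$ is small, and $C$ does not depend on $\delta_2$, $T_1$ or $\eta$.

On $[t_1/2,t_1]$, take $\xi=\xi_1$ and $\xi_b=\xi_2$ in \eqref{Z}.
Then $\eta\sigma=o(1)$, and Proposition~\ref{prop:exist} gives
\[
\phi_\eps(Z)=\cU\bigl(q(x-\xi_1)-q(x-\xi_2),W(T-X)\bigr)+o(1)
\]
uniformly. By Proposition~\ref{prop:transient}, $|u-\phi_\eps(Z)|\le C\delta_2$ on this interval.
For $t\le t_1/2$, set $\xi'=c_\eps$ and $\sigma'=0$.
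For $t\ge t_1$, define $\xi$ and $\xi_b$ by the differential equations $g=0$.
Let $\tilde u$ equal $\phi_\eps(Z)$ for $t\le t_1/2$ and $u$ for $t\ge t_1/2+1$, with a convex interpolation in between.

For $\tilde u$ on $\Omega_{t_1}$, we have $N+\|g\|\le C\delta_2$. Hence $\|\cR\tilde u\|\le C\delta_2$ there, by Proposition~\ref{prop:unif}.
By \eqref{FHNmild}, $|w-J_\eta\tilde u|\le CT_1^{-\alpha}$ for $t\ge3t_1/4$, and therefore $|\cR\tilde u|\le C\delta_2$ for $t\ge t_1$ as well.
The value of $N$ on $\Omega_t$ jumps by at most $C\delta_2$ at $t_1$ and is continuous afterwards.
If $\delta_2$ is small, Proposition~\ref{prop:unif} shows that $N\le C\delta_2<\delta_1$ for all times.
In particular, $|u|<2$.

Now fix $\eta$. By \eqref{FHNmild}, $\|\cR\tilde u(t)\|\to0$ as $t\to\infty$.
Let $t_k\to\infty$.
Limits of translates to $(t_k,\xi(t_k))$ satisfy $\cR u=0$, $g=0$ and $N\le\delta_1$, and hence $N=0$.
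Limits of translates to $(t_k,x_k)$ with $|x_k-\xi(t_k)|\to\infty$ vanish, by the last assertion of Proposition~\ref{prop:unif}.
Thus $\xi'\to c_\eps$ and $\|u(t)-\phi_\eps(\cdot-\xi(t))\|\to0$.
By \eqref{FHNmild}, also $\|w(t)-\omega_\eps(\cdot-\xi(t))\|\to0$.

So the solution with data \eqref{data} converges to the pulse.
By Theorem~\ref{thm:real}~(ii), the same holds for all data in a neighborhood.
This neighborhood contains compactly supported data, since $u_0,w_0\in C_0(\bR)$.
The two-sided rate follows from Theorem~\ref{thm:stab}.
\end{proof}

\section{Concluding remarks}\label{sec:dis}

The spectral criterion for the stability of traveling waves remains valid under Caputo memory.
What changes is the rate of convergence, which becomes $t^{-\alpha}$, and the position, which can drift when $\alpha<1$.
In the FitzHugh--Nagumo system, memory of any order in $(0,1)$ is compatible with a stable pulse, whose width is of order $\eps^{-1/\alpha}$.

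Some cases lie outside these results.
For a general system and an order far from one, Theorem~\ref{thm:real}~(i) uses a stimulus.
We do not know whether every stable wave can be reached from initial data alone.
The open set in Theorem~\ref{thm:pulse} surrounds data with a prepared recovery variable, and the evolution of general localized data remains to be described.
Finally, the argument needs $c\ne0$, a smooth $F$, and $Q(0)K\in L^1$.
It therefore does not cover standing waves, Heaviside firing rates, or nonlinear gating variables of Hodgkin--Huxley type.

\appendix
\section{Proof of Lemma~\ref{lem:kernel} and verification of \eqref{K}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By the resolvent identity, $Q$ is analytic in total variation, $Q(\mu)-Q(0)=-\mu Q(\mu)Q(0)$, and $Q(\mu)K\in L^1$.
Choose $\pi/2<\vartheta'<\min\{\pi,\vartheta/\alpha\}$.
Let $\mathcal C$ consist of the rays $\arg\lambda=\pm\vartheta'$, $|\lambda|\ge1$, joined by the unit arc through $1$.
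Laplace inversion gives, for $l=0,1,2$,
\begin{align*}
t^{l}\partial_t^lG(t)&=\frac1{2\pi i\,t}\int_{\mathcal C}e^\lambda\lambda^lQ(\lambda^\alpha t^{-\alpha})K\,d\lambda,\\
S(t)&=\frac{t^{-\alpha}}{2\pi i}\int_{\mathcal C}e^\lambda\lambda^{\alpha-1}Q(\lambda^\alpha t^{-\alpha})\,d\lambda .
\end{align*}
The bound in \eqref{K} yields the estimates for $t\le1$.
Since $\int_{\mathcal C}e^\lambda\lambda^l\,d\lambda=0$, we may subtract $Q(0)K$ in the first integral.
This produces a factor $t^{-\alpha}$, and gives the rest of (i).
Part (ii) follows from Hankel's formula $\frac1{2\pi i}\int_{\mathcal C}e^\lambda\lambda^{\alpha-1}d\lambda=1/\Gamma(1-\alpha)$.
The same contour serves all nearby orders, which proves (iii) for $t>0$.
At $t=0$, we use $\|S(t)u_0-u_0\|\le Ct^\alpha\|\cA u_0\|$ and the density of the domain of $\cA$.
\end{proof}

The resolvent $(\varsigma-\partial_x^2)^{-1}$ has the kernel $r_\varsigma(x)=e^{-\sqrt\varsigma|x|}/(2\sqrt\varsigma)$.
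For $\varsigma=1+\mu$, it obeys the bound in \eqref{K} for every $\vartheta<\pi$, even with the weight $1+|x|$.
This verifies \eqref{K} for reaction--diffusion systems, and the proof above then gives the weighted bounds used in Section~\ref{sec:sub}.
For neural fields, $Q(\mu)=(\mu+\sA)^{-1}$.

For \eqref{eq:FHN}, take $\sD=\operatorname{diag}(1,0)$, $\sA=\left(\begin{smallmatrix}1&1\\-\eps&\eps\gamma\end{smallmatrix}\right)$, the nonlinearity $(u+f(u),0)$, and $K$ equal to $\operatorname{diag}(1,0)$ times the Dirac mass.
With $\varsigma=\mu+1+\eps/(\mu+\eps\gamma)$, the solution of $(\mu-\cA)(u,w)=(h_1,h_2)$ is
\[
u=r_\varsigma*\Bigl(h_1-\frac{h_2}{\mu+\eps\gamma}\Bigr),\qquad w=\frac{\eps u+h_2}{\mu+\eps\gamma}.
\]
We have $\operatorname{Re}\varsigma\ge1$ for $\operatorname{Re}\mu\ge0$, and $\varsigma/\mu\to1$ as $|\mu|\to\infty$.
Hence \eqref{K} holds for some $\vartheta>\pi/2$.

\end{document}
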